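\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\occ}{\mathrm{occ}}
\newcommand{\eu}{\mathrm{e}}

\title{A Short Proof that Unsatisfiable CNF Formulas\\ have many Conflicts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Two clauses conflict if one of them contains the negation of a
  literal of the other. Scheder and Zumstein proved that an
  unsatisfiable $k$-CNF formula has $\Omega(2.69^k)$ conflicts, and
  that $O(3.51^k)$ conflicts can suffice. We give a short proof of
  this theorem. Their lower bound rests on a sparsification process
  and on the asymptotics of an iterated map. We replace both by a
  single induction over the literals of one clause. This also improves
  the lower bound to $\eu^k/(256k)$, where $\eu = 2.718\ldots$
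\end{abstract}

\section{Introduction}

A {\em literal} is a boolean variable $x$ or its negation $\bar{x}$,
and a {\em clause} is a set of literals over distinct variables, read
as their disjunction. A {\em $k$-CNF formula} is a finite set of
clauses of size exactly $k \geq 1$, read as their conjunction. Two
clauses {\em conflict} if one contains a literal $u$ and the other
contains $\bar{u}$. A $k$-CNF formula in which no two clauses conflict
can be satisfied by making all its literals true. How many conflicts
does it take to rule out every assignment?

Let $e(F)$ be the number of unordered pairs of conflicting clauses in
$F$, and let $gc(k)$ be the largest integer such that all $k$-CNF
formulas with $e(F) \leq gc(k)$ are satisfiable. The {\em complete}
formula $\mathcal{K}_k$, which consists of the $2^k$ clauses of size
$k$ over $k$ fixed variables, is unsatisfiable and shows that
$gc(k) < 4^k$. The Lov\'asz Local Lemma gives a lower bound of order
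$2^k$. Scheder and Zumstein~\cite{SZ} showed that both estimates are
off by an exponential factor. We prove their theorem with a somewhat
stronger lower bound.

\begin{theorem}\label{main}
  Every unsatisfiable $k$-CNF formula has more than $\eu^k/(256k)$
  conflicts, and hence $\Omega(2.69^k)$ conflicts. For every $k$, some
  unsatisfiable $k$-CNF formula has only $O(3.51^k)$ conflicts.
\end{theorem}

The only result we use without proof is the ordinary Local Lemma. For
a given formula $F$, we write $\occ(u)$ for the number of clauses
containing the literal $u$, and $\deg(C)$ for the number of clauses
that conflict with $C$. Clearly,
\begin{equation}\label{eq-deg}
  \occ(\bar{u}) \leq \deg(C) \ \text{ for } u \in C \in F\ ,
  \qquad \text{and} \qquad
  \sum_{C \in F} \deg(C) = 2e(F)\ .
\end{equation}

\subsection*{Related Work}

Kratochv\'il, Savick\'y and Tuza~\cite{KST} used the Local Lemma to
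satisfy $k$-CNF formulas in which every variable occurs rarely.
Gebauer, Szab\'o and Tardos~\cite{GST} obtained the asymptotically
optimal bound for that problem, using an assignment whose bias depends
on occurrence numbers. See~\cite{GMSW} for a survey. The total number
of conflicts was studied by Scheder and Zumstein, first
in~\cite{SZfirst} and then in~\cite{SZ}. The bounds of~\cite{SZ} also
appear in~\cite{Scheder}, and we know of no later improvement.

Our lower bound keeps three ideas of~\cite{SZ}: favor frequent
literals, shorten clauses before applying the Local Lemma, and charge
one class of clauses to $e(F)$ by means of~(\ref{eq-deg}).
In~\cite{SZ}, clauses are shortened by a process that runs on the
whole formula. Its analysis passes through an extremal sequence of
probabilities and the iterates of $t \mapsto t\sqrt[k]{1-t}$, and ends
with a limit theorem and the numerical value of an integral. What is
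new here is the probability distribution~(\ref{eq-q}) and
Lemma~\ref{lem-heavy}, which together make all of these steps
unnecessary. The construction for the upper bound is that
of~\cite{SZ}, which builds on Erd\H{o}s~\cite{Erdos}. We only shorten
its verification.

\section{A First Attempt}

The following discussion is motivation and is not used in the proofs.
Suppose we could sample an assignment under which every clause $C$
fails with probability at most $\deg(C)/\eu^k$. By~(\ref{eq-deg}) and
the union bound, every unsatisfiable formula would have at least
$\eu^k/2$ conflicts. A natural way to aim for this is to favor $u$
over $\bar{u}$ whenever $u$ is the more frequent of the two.

This plan breaks down already for
$(x_1 \vee \dots \vee x_k) \wedge (\bar{x}_1 \vee \dots \vee \bar{x}_k)$.
No literal is favored, so each clause fails with probability $2^{-k}$,
although its degree is $1$. However, the literals in this example are
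rare, and clauses with rare literals are what the Local Lemma handles
well. We will see that this is essentially the only obstacle. Under a
suitable bias, every clause either obeys the desired bound up to a
factor $16k$, or has a subclause whose literals are rare enough for
the Local Lemma.

\section{Proofs}

We write $\alpha \not\models C$ if the assignment $\alpha$ does not
satisfy the clause $C$. We need the following standard form of the
Local Lemma.

\begin{lemma}[Lov\'asz Local Lemma]\label{lem-lll}
  Let $C_1, \dots, C_m$ be nonempty clauses, not necessarily distinct,
  and let $\alpha$ be a random assignment that sets the variables
  independently. If for every $i$,
  \[
    \sum_{j:\ C_j \textnormal{ shares a variable with } C_i}
    \Pr[\alpha \not\models C_j] \ \leq\ \frac{1}{4}\ ,
  \]
  then some assignment satisfies all of $C_1, \dots, C_m$.
\end{lemma}

\begin{proof}
  The general Local Lemma (\cite{EL}; see \cite[Lemma~5.1.1]{AS})
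  states the following. Suppose each of the events $A_1, \dots, A_m$
  is mutually independent of the other events, except those with index
  in a set $\Gamma(i)$, and there are $z_i \in [0,1)$ with
  $\Pr[A_i] \leq z_i \prod_{j \in \Gamma(i)} (1 - z_j)$ for all $i$.
  Then with positive probability no $A_i$ occurs. Let $A_i$ be the
  event $\alpha \not\models C_i$, let $\Gamma(i)$ consist of the
  $j \neq i$ for which $C_j$ shares a variable with $C_i$, and put
  $z_i = 2\Pr[A_i]$. Then $z_i \leq \frac12$ and
  $\prod_{j \in \Gamma(i)} (1-z_j) \geq 1 - \sum_{j \in \Gamma(i)} z_j
  \geq \frac12$, as required.
\end{proof}

\subsection{Proof of the Upper Bound}

We start with the sampling argument of Erd\H{o}s~\cite{Erdos}.

\begin{lemma}\label{lem-cover}
  Let $V$ be a set of size $n = 6k^2$, let $1 \leq r \leq k$ and
  $\frac13 \leq p \leq 1$. There is a family of at most
  $\lceil 2np^{-r} \rceil$ subsets of $V$, each of size $r$, such that
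  every $S \subseteq V$ with $|S| \geq pn$ contains one of them.
\end{lemma}

\begin{proof}
  Fix such a set $S$. A uniformly random $r$-subset of $V$ lies in $S$
  with probability
  \[
    \prod_{i=0}^{r-1} \frac{|S|-i}{n-i}
    \ \geq\ \Big(p - \frac{k}{n}\Big)^r
    \ \geq\ p^r \Big(1 - \frac{1}{2k}\Big)^r
    \ \geq\ \frac{p^r}{2}\ .
  \]
  So among $\lceil 2np^{-r} \rceil$ independent samples, the
  probability that none lies in $S$ is at most $\eu^{-n}$. There are
  at most $2^n < \eu^n$ sets $S$, so some outcome works for all of
  them.
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem~\ref{main}]
  Let $V$ be a set of $n = 6k^2$ variables and
  $\ell = \lceil k/3 \rceil$. Lemma~\ref{lem-cover} gives a family
  $\mathcal{N}$ for $(r,p) = (k,\,0.63)$ and a family $\mathcal{P}$
  for $(r,p) = (\ell,\,0.37)$. The $k$-CNF formula $F$ consists of
  \begin{itemize}
  \item the {\em negative} clause $\{\bar{x} \mid x \in A\}$ for each
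    $A \in \mathcal{N}$, and
  \item a {\em block} of $2^{k-\ell}$ clauses $B \cup D$ for each
    $B \in \mathcal{P}$, where $D$ ranges over a copy of
    $\mathcal{K}_{k-\ell}$ on new variables used only by this block.
  \end{itemize}
  If an assignment makes at least $0.63n$ variables of $V$ true, it
  violates a negative clause. Otherwise it makes at least $0.37n$ of
  them false, so it violates some $B \in \mathcal{P}$, and with it one
  clause in the block of $B$. Hence $F$ is unsatisfiable.

  Every conflict involves a clause of some block, and its other clause
  is negative or belongs to the same block. Therefore
  \[
    e(F) \ \leq\ |\mathcal{P}| \cdot 2^{k-\ell} \cdot
    \big(2^{k-\ell} + |\mathcal{N}|\big)\ .
  \]
  Here $|\mathcal{P}| \in O(k^2\, 0.37^{-k/3})$ and
  $2^{k-\ell} \leq 4^{k/3}$. Since $0.63^3 > \frac14$, also
  $|\mathcal{N}| \in O(k^2\, 4^{k/3})$. Thus
  $e(F) \in O\big(k^4 (16/0.37)^{k/3}\big)$. This is $O(3.51^k)$,
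  because $16/0.37 < 43.2433 < 3.51^3$.
\end{proof}

\subsection{Proof of the Lower Bound}

Let $F$ be an unsatisfiable $k$-CNF formula. If $u$ occurs in $F$ and
$\bar{u}$ does not, then deleting the clauses that contain $u$ keeps
$F$ unsatisfiable and creates no conflict. So we may assume that every
variable of $F$ occurs with both signs.

Define $\beta \in (0,1)$ by $(1-\beta)^k = \frac12$. Sample $\alpha$
by setting the variables independently, so that each literal $u$ is
{\em false} with probability
\begin{equation}\label{eq-q}
  q(u) := \frac{\occ(\bar{u})^{2\beta}}
  {\occ(u)^{2\beta} + \occ(\bar{u})^{2\beta}}\ .
\end{equation}
This is consistent, as $q(u) + q(\bar{u}) = 1$. By the inequality of
arithmetic and geometric means, and since
$\frac12 = (1-\beta)^k \leq \eu^{-\beta k}$,
\begin{equation}\label{eq-amgm}
  q(u) \ \leq\ \frac12 \left(\frac{\occ(\bar{u})}{\occ(u)}\right)^{\beta}
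  \ \leq\ \left(\frac{\occ(\bar{u})}{\eu^k\, \occ(u)}\right)^{\beta}.
\end{equation}
For a clause $D$, put
$q(D) := \Pr[\alpha \not\models D] = \prod_{u \in D} q(u)$, so that
$q(\emptyset) = 1$. Call $D$ {\em light} if it is nonempty and
\[
  q(D) \ \leq\ \frac{1}{16k\, \occ(u)} \qquad \text{for all } u \in D\ .
\]
Call $C \in F$ {\em heavy} if no $D \subseteq C$ is light. Throughout,
$\occ$ and $\deg$ refer to $F$.

\begin{lemma}\label{lem-heavy}
  If $C \in F$ is heavy, then $q(C) \leq 16k \deg(C)/\eu^k$.
\end{lemma}

\begin{proof}
  Put $t := 16k \deg(C)/\eu^k > 0$. A nonempty $D \subseteq C$ is not
  light, so it contains a literal $u$ with $1/\occ(u) < 16k\, q(D)$.
  Inserting this and $\occ(\bar{u}) \leq \deg(C)$
  into~(\ref{eq-amgm}) gives $q(u) \leq (t\, q(D))^{\beta}$. Hence
  \[
    \big(t\, q(D)\big)^{1-\beta} \ \leq\ \frac{t\, q(D)}{q(u)}
    \ =\ t\, q(D \setminus \{u\})\ .
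  \]
  Start with $D = C$ and apply this $k$ times, removing one literal
  each time. We get
  \[
    \big(t\, q(C)\big)^{(1-\beta)^k} \ \leq\ t\, q(\emptyset) \ =\ t\ .
  \]
  The exponent equals $\frac12$, so $q(C) \leq t$.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem~\ref{main}]
  Suppose that $e(F) \leq \eu^k/(256k)$. For $C \in F$, put $C' := C$
  if $C$ is heavy, and otherwise choose a light clause
  $C' \subseteq C$. By Lemma~\ref{lem-heavy} and~(\ref{eq-deg}),
  \[
    \sum_{C \text{ heavy}} q(C') \ \leq\ \frac{16k}{\eu^k} \cdot 2e(F)
    \ \leq\ \frac18\ .
  \]
  For every literal $u$, the definition of a light clause gives
  \[
    \sum_{C \text{ not heavy},\ u \in C'} q(C')
    \ \leq\ \occ(u) \cdot \frac{1}{16k\, \occ(u)} \ =\ \frac{1}{16k}\ .
  \]
  Each clause of the family $(C')_{C \in F}$ has at most $k$
  variables, and these give rise to at most $2k$ literals. So for this
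  family every sum in Lemma~\ref{lem-lll} is at most
  $\frac18 + \frac{2k}{16k} = \frac14$. Thus some assignment satisfies
  every $C'$. Since $C' \subseteq C$, it satisfies $F$, a
  contradiction.
\end{proof}

\section{Conclusion}

It is worth seeing where the base $\eu$ comes from. The
bound~(\ref{eq-amgm}) is a pure power of an occurrence ratio, so
removing a literal in Lemma~\ref{lem-heavy} just multiplies an
exponent by $1-\beta$. We chose $(1-\beta)^k = \frac12$ because this
makes the final estimate linear in $\deg(C)$, so that it sums to a
multiple of $e(F)$. The same equation turns the factor $\frac12$
in~(\ref{eq-amgm}) into $\eu^{-\beta k}$. We have no reason to believe
that $\eu$ is the true base, and a question of Scheder and
Zumstein~\cite{SZ} is left open.

\begin{quotation}
  {\em Question:} Is the sequence $gc(k)^{1/k}$ convergent, and if so,
  what is its limit?
\end{quotation}

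By Theorem~\ref{main}, all its limit points lie between $\eu$ and
$3.51$.

\end{document}
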